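\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

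\title[Kunita--It\^o--Wentzell formula for $L^p$ tensor fields]{The Kunita--It\^o--Wentzell formula for $L^p$ tensor fields\\ along stochastic flows with Sobolev coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Kunita--It\^o--Wentzell (KIW) formula for $k$-forms, and for all tensor fields on a manifold, without assuming that the field has any spatial derivative or that the flow consists of diffeomorphisms. The field is locally in $L^p$ with $1\le p\le\infty$, the It\^o drift is locally in $W^{1,q}$ and the noise coefficients are locally in $W^{1,2q}$, where $1/p+1/q=1$. In general these are the exponents needed to write down the equation for the field. The flow only has to satisfy a weak compression bound. As consequences we obtain well-posedness in $L^1$ of stochastic Lie transport with Lipschitz coefficients, a Kelvin theorem for locally integrable one-forms, and Cauchy's formula for solutions of the stochastic Euler equations with square integrable vorticity.
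\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\paragraph{\bf Purpose of this paper.}
Our aim is to make the stochastic chain rule for differential forms available for weak solutions. Let $K$ be a $k$-form with $\mathrm dK=G\dd t+\sum_jH_j\dd B^j$, and let $\phi_t$ be the flow of the It\^o equation
\begin{equation}\label{sde}
\mathrm d\phi_t(x)=b(t,\phi_t(x))\dd t+\sum_j\xi_j(t,\phi_t(x))\dd B^j_t,\qquad \phi_0(x)=x .
\end{equation}
Write $u=b-\frac12\sum_j\xi_j\cdot\nabla\xi_j$ for the Stratonovich drift. The \emph{Kunita--It\^o--Wentzell (KIW) formula} of Bethencourt de Le\'on, Holm, Luesink and Takao \cite[Theorem 3.1]{BHLT} is
\begin{equation}\label{kiw-intro}
\mathrm d(\phi_t^*K)=\phi_t^*g\dd t+\sum_j\phi_t^*h_j\dd B^j_t ,
\end{equation}
where
\begin{equation}\label{gh}
g=G+\Lie_uK+\frac12\sum_j\Lie_{\xi_j}^2K+\sum_j\Lie_{\xi_j}H_j,\qquad h_j=H_j+\Lie_{\xi_j}K .
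\end{equation}
They assume that $K$, $G$, $H_j$ and $\xi_j$ are of class $C^2$ on $\R^n$, that the drift is in $W^{1,1}_\loc$, and that $\phi_t$ is a $C^1$-diffeomorphism.

In a fluid model the given quantities are $g$ and $h$. They vanish for an advected quantity, and $g$ is the force in the momentum equation. The field $K$ is then a solution of \eqref{gh}, often only in the sense of distributions. Formula \eqref{kiw-intro} contains no derivative of $K$, so one may ask whether it holds for all such solutions. We show that it does.

\begin{theorem*}[KIW formula for $L^p$ tensor fields, simplified version]
Let $1\le p\le\infty$, $1/p+1/q=1$ and $1/m=1/2+1/(2p)$. Let $K$ be a random tensor field on a manifold. Suppose that, almost surely and locally in space,
\[
K\in L^\infty_tL^p_x,\qquad b\in L^1_tW^{1,q}_x,\qquad \xi\in L^2_tW^{1,2q}_x,\qquad g\in L^1_tL^1_x,\qquad h\in L^2_tL^m_x,
\]
and that \eqref{gh} holds in the weak sense \eqref{weak}. Then \eqref{kiw-intro} holds at almost every point, along every regular flow of \eqref{sde}.
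\end{theorem*}

A flow is \emph{regular} if some measure equivalent to the volume has all its images under the maps $\phi_t$ bounded by the volume. Flows of $C^1$-diffeomorphisms are regular. Regular flows also exist for all Lipschitz coefficients on $\R^n$, and for all incompressible Sobolev coefficients on the torus. The coefficients may be random, and the noise may be degenerate and infinite dimensional. The theorem assumes no $L^\infty$ bound on any divergence.

As in \cite{Krylov,BHLT}, we mollify $K$. The main difficulty is that the resulting error in the stochastic integrand tends to zero only in $L^m_x$, and $m<2$ unless $p=\infty$. This gives no control of its quadratic variation along trajectories. We therefore estimate the martingale in $L^1$ through the other terms of the equation, and recover its quadratic variation from Doob's inequality. To do so we need the change of variables inequality $\int f(\phi_t)\det D\phi_t\dd x\le\int f\dd x$. We prove a local form of it for every regular flow, although such a flow need not be continuous in $x$.

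\subsection*{Background}
The result joins two lines of work.\smallskip

\paragraph{\bf Stochastic chain rules.}
The It\^o--Wentzell formula and It\^o's formula for smooth tensor fields are in Kunita's book \cite{Kunita}. Bethencourt de Le\'on and Takao \cite{BT23} extended the theorem of \cite{BHLT} to tensor fields on manifolds driven by continuous semimartingales. Their formula keeps a flow of diffeomorphisms and the classical term $\Lie_{\xi_j}^2K$. In \cite{BT22} they use a smooth KIW formula to prove well-posedness of Lie transport of $k$-forms in $L^p$, $p\ge2$, for a class of H\"older drifts and regular noise coefficients. For scalar fields, Krylov \cite{Krylov} allows $K$ to be a distribution when the flow consists of translations. Agresti, Sauerbrey and Veraar \cite{ASV} allow Sobolev regularity below $C^2$ for flows generated by smooth transport noise. Rough path versions, such as \cite{CHLN,DFJS}, relax the assumptions on the driving signal, which we do not attempt.\smallskip

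\paragraph{\bf Transport by Sobolev vector fields.}
Commutator estimates and flows of bounded compression go back to DiPerna and Lions \cite{DL} and Ambrosio \cite{Ambrosio}. The closest stochastic result is due to Punshon-Smith \cite{PS}. He proves that $L^p$ solutions of the stochastic continuity equation, which is the case $k=n$, are renormalised if $p\ge2$ and $\xi\in L^2_tW^{1,2p/(p-2)}_\loc$. That statement is Eulerian and involves no flow. Our Lemma \ref{comm} is the tensor version of his second order commutator lemma. The martingale argument described above is what gives the Lagrangian formula for all $p\ge1$, and with the smaller exponent $2p/(p-1)$. For $p=2$, for example, we need $\xi\in W^{1,4}$ in place of $W^{1,\infty}$.

Our study of pairs of nearby trajectories develops the difference quotient method of Le Bris and Lions \cite{LL}, which Luo \cite{Luo} used for It\^o equations. Sobolev differentiability of flows with Lipschitz coefficients is due to Bouleau and Hirsch \cite{BH}. The construction of incompressible flows below follows the logarithmic estimates of \cite{CDL,Zhang,FLT,CJ}, and is included to cover random coefficients. For deterministic transport of currents by Lipschitz fields, see \cite{BDR}.\smallskip

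\paragraph{\bf Contents of the paper.}$\,$
\begin{enumerate}[$\lozenge$]
\item Section \ref{sec-flows} defines regular flows and their pull-back, and gives three classes of examples.
\item Section \ref{sec-main} states the main theorem, derives its Stratonovich form and discusses the hypotheses.
\item Section \ref{sec-fluids} applies it to stochastic advection, circulation and vorticity.
\item Section \ref{sec-proofs} proves the main theorem and the results of Section \ref{sec-flows}.
\item Section \ref{sec-concl} gives a summary and some open questions.
\end{enumerate}

\section{Stochastic flows with Sobolev coefficients}\label{sec-flows}

We fix $T<\infty$ and a filtered probability space satisfying the usual conditions, with independent Brownian motions $B^1,B^2,\dots$ relative to the filtration. All times $t$ lie in $[0,T]$, and $\inf\emptyset=\infty$. Random fields are measurable for the product of the predictable and Borel $\sigma$-algebras. Stochastic integrals and conditional expectations that depend on a point are taken in jointly measurable versions \cite{SY}. For a sequence indexed by $j$, such as $\xi=(\xi_j)$, the symbol $|\xi|$ is the $\ell^2$ norm, and function spaces are $\ell^2$-valued.

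Let $M$ be a smooth second countable $n$-manifold without boundary, with a smooth positive density $\mathrm dx$. Convergence \emph{in measure} means convergence in measure on every set of finite measure. Throughout,
\begin{equation}\label{exponents}
1\le p\le\infty,\qquad \frac1p+\frac1q=1,\qquad \frac1m=\frac1p+\frac1{2q}=1-\frac1{2q}.
\end{equation}

\subsection{Lie derivatives in It\^o form}
By a \emph{field} we mean a tensor field or tensor density of a fixed type, for instance a $k$-form. In a chart it is an $\R^d$-valued function, and its pull-back by a diffeomorphism $\psi$ is
\[
\psi^*K=\Pi(D\psi)\,K\circ\psi ,
\]
where $\Pi:GL(n)\to GL(d)$ is smooth and $\Pi(AA')=\Pi(A')\Pi(A)$. A \emph{test field} $\theta$ is a smooth compactly supported field of the dual type, which is given by $\Pi'(A)=|\det A|\,\Pi(A)^{-\top}$. The pairing $\langle K,\theta\rangle=\int K\cdot\theta$ is independent of coordinates. For $k$-forms on $\R^n$, test fields are $(n-k)$-forms and the pairing is $\int K\wedge\theta$.

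Put $\Pi_i(Z)=\partial_\lambda^i\Pi(I+\lambda Z)|_{\lambda=0}$. For a vector field $v$ in a chart, define
\begin{equation}\label{LQ}
\begin{split}
\Lie_vK&=v\cdot\nabla K+\Pi_1(Dv)K,\\
\Q_vK&=\nabla^2K(v,v)+2\,\Pi_1(Dv)\,v\cdot\nabla K+\Pi_2(Dv)K .
\end{split}
\end{equation}
These are the first and second derivatives of $(\mathrm{id}+\lambda v)^*K$ at $\lambda=0$. On test fields we use the same symbols, with $\Pi'$ in place of $\Pi$. The operator $\Lie_v$ is the Lie derivative. If $v$ is smooth, its flow is $\mathrm{id}+\lambda v+\frac12\lambda^2v\cdot\nabla v+O(\lambda^3)$, and hence $\Q_v=\Lie_v^2-\Lie_{v\cdot\nabla v}$.

The coefficients of \eqref{sde} are random fields given in charts. Under a change of coordinates $\Phi$ they transform by It\^o's rule, $\xi_j\mapsto D\Phi\,\xi_j$ and $b\mapsto D\Phi\,b+\frac12\sum_jD^2\Phi(\xi_j,\xi_j)$. We always assume that
\begin{equation}\label{coeff}
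b\in L^1\big([0,T];W^{1,q}_\loc\big),\qquad \xi\in L^2\big([0,T];W^{1,2q}_\loc\big)\qquad\text{a.s.}
\end{equation}
This condition is independent of the charts. Set
\[
\A=\Lie_b+\frac12\sum_j\Q_{\xi_j}.
\]
For smooth coefficients $\A=\Lie_u+\frac12\sum_j\Lie^2_{\xi_j}$, which is independent of the chart. By \eqref{LQ}, this independence is an algebraic identity in the values and \emph{first} derivatives of $b$ and $\xi$ at a point. It therefore holds almost everywhere under \eqref{coeff}.

\subsection{Regular flows}
\begin{definition}\label{def-flow}
A \emph{regular flow} of \eqref{sde} is an $M$-valued random field $\phi_t(x)$, continuous in $t$, with the following two properties.
\begin{enumerate}[(i)]
\item For a.e.\ $x$ it solves \eqref{sde}. That is, for all $f\in C_c^\infty(M)$,
\begin{equation}\label{sde-f}
f(\phi_t(x))=f(x)+\int_0^t(\A f)(s,\phi_s(x))\dd s+\sum_j\int_0^t(\Lie_{\xi_j}f)(s,\phi_s(x))\dd B^j_s .
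\end{equation}
\item There is a measurable $w:\Omega\times M\to(0,1]$ such that a.s., for all $t$ and all Borel $f\ge0$,
\begin{equation}\label{compress}
\int_Mf(\phi_t(x))\,w(x)\dd x\le\int_Mf\dd x .
\end{equation}
\end{enumerate}
\end{definition}

The weight $w$ need not be adapted or bounded below. A constant weight gives the bounded compression of \cite{DL,Ambrosio}. Since each trajectory is compact, the definition does not depend on the choice of $\mathrm dx$.

By \eqref{compress}, the preimage under $\phi_t$ of a null set is null, so compositions with $\phi_t$ do not depend on representatives. Moreover, for a.e.\ $(\omega,x)$, the function $|b|+|Db|+|\xi|^2+|D\xi|^2$ is integrable in time along the part of the trajectory that lies in a compact subset of a chart. Thus, for a.e.\ $x$, the linear equation
\begin{equation}\label{lin}
\mathrm dJ_t=Db(t,\phi_t)J_t\dd t+\sum_jD\xi_j(t,\phi_t)J_t\dd B^j_t,\qquad J_0=I,
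\end{equation}
has a unique solution, which is continuous and invertible. It\^o's formula for $D\Phi(\phi_t)J_t$ shows that \eqref{lin} keeps its form under a change of coordinates $\Phi$. So it defines linear maps $J_t(x):T_xM\to T_{\phi_t(x)}M$. In a chart,
\begin{equation}\label{logdet}
\mathrm d\log|\det J_t|=\Big(\dv b-\frac12\sum_j\tr\big((D\xi_j)^2\big)\Big)(t,\phi_t)\dd t+\sum_j\dv\xi_j(t,\phi_t)\dd B^j_t .
\end{equation}
We define the \emph{pull-back} by
\[
\phi_t^*K(x)=\Pi(J_t(x))\,K(\phi_t(x)).
\]
The next two propositions justify this name. They are proved in Section \ref{sec-flowproofs}.

\begin{proposition}\label{prop-diff}
Let $\phi$ be a regular flow on $\R^n$. Then, as $\delta\to0$,
\[
\sup_t\big|\delta^{-1}\big(\phi_t(x+\delta z)-\phi_t(x)\big)-J_t(x)z\big|\to0
\]
in measure with respect to $(\omega,x,z)$. Moreover, a.s., for all $t$ and all Borel $f\ge0$,
\begin{equation}\label{liouville}
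\int_{\R^n}f(\phi_t(x))\det J_t(x)\dd x\le\int_{\R^n}f\dd x .
\end{equation}
\end{proposition}

\begin{proposition}[Examples of regular flows]\label{prop-ex}$\,$
\begin{enumerate}[(a)]
\item Suppose that \eqref{sde} is solved by $C^1$-diffeomorphisms of $M$, with $\phi_t(x)$ and $D\phi_t(x)$ continuous in $(t,x)$. Then $\phi$ is regular and $J=D\phi$ almost everywhere.
\item Suppose that $M=\R^n$, and that $|b(t,0)|$, $|\xi(t,0)|$ and the Lipschitz constants of $b(t,\cdot)$ and $\xi(t,\cdot)$ are bounded by a constant. Then the solution of \eqref{sde} is a regular flow. For each $t$, a.s., $\phi_t$ is a homeomorphism of $\R^n$, it lies in $W^{1,r}_\loc$ for all $r<\infty$, and its weak derivative is $J_t$.
\item Suppose that $M=\T^n$, that \eqref{coeff} holds for some $q\ge1$, and that $\dv u=\dv\xi_j=0$ for all $j$. Then there is a regular flow which preserves Lebesgue measure and has $\det J_t=1$.
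\end{enumerate}
\end{proposition}

\section{Extension of the KIW formula to $L^p$ tensor fields}\label{sec-main}

We first say what \eqref{gh} means when $K$ has no derivatives.

\begin{definition}\label{def-field}
A random field $K$ is an \emph{$L^p$ field with material coefficients $(g,h)$} if the following hold.
\begin{enumerate}[(i)]
\item Almost surely, $(K_t)_{t\le T}$ is bounded in $L^p_\loc$, the map $t\mapsto\langle K_t,\theta\rangle$ is continuous for all test fields $\theta$, $g\in L^1([0,T];L^1_\loc)$, and $h=(h_j)\in L^2([0,T];L^m_\loc)$.
\item For every test field $\theta$,
\begin{equation}\label{weak}
\mathrm d\langle K,\theta\rangle=\Big(\langle g,\theta\rangle+\langle K,\A\theta\rangle+\sum_j\langle h_j,\Lie_{\xi_j}\theta\rangle\Big)\dd t+\sum_j\Big(\langle h_j,\theta\rangle+\langle K,\Lie_{\xi_j}\theta\rangle\Big)\dd B^j_t .
\end{equation}
\end{enumerate}
\end{definition}

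Every term in \eqref{weak} is defined, by \eqref{exponents}, \eqref{coeff} and H\"older's inequality.

\begin{theorem}[KIW formula for $L^p$ tensor fields: It\^o version]\label{main}$\,$\\
Let $1\le p\le\infty$, assume \eqref{coeff}, and let $\phi$ be a regular flow of \eqref{sde}. Let $K$ be an $L^p$ field with material coefficients $(g,h)$. Then, for a.e.\ $(\omega,x)$,
\begin{equation}\label{finite}
\int_0^T\big(|\phi_s^*g_s(x)|+|\phi_s^*h_s(x)|^2\big)\dd s<\infty .
\end{equation}
Almost surely, for every $t\in[0,T]$ and a.e.\ $x\in M$,
\begin{equation}\label{kiw}
\phi_t^*K_t(x)=K_0(x)+\int_0^t\phi_s^*g_s(x)\dd s+\sum_j\int_0^t\phi_s^*h_{j,s}(x)\dd B^j_s .
\end{equation}
\end{theorem}

Note that \eqref{finite} is part of the conclusion, since $h$ is not assumed to be square integrable in space when $p<\infty$. The proof is given in Section \ref{sec-proofs}.

\begin{remark}[The smooth case]\label{rem-smooth}
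Suppose that $\mathrm dK=G\dd t+\sum_jH_j\dd B^j$ with $K\in L^\infty_tC^2$, $G\in L^1_tC^0$ and $H\in L^2_tC^1$, locally in space. Differentiate the identity $\langle\psi^*K,\psi^*\theta\rangle=\langle K,\theta\rangle$ along $\psi=\mathrm{id}+\lambda v$ in a chart. This gives
\[
\langle\Lie_vK,\theta\rangle+\langle K,\Lie_v\theta\rangle=0,\qquad
\langle\Q_vK,\theta\rangle+2\langle\Lie_vK,\Lie_v\theta\rangle+\langle K,\Q_v\theta\rangle=0,
\]
first for smooth $v$ and then, by density, for $v\in W^{1,1}_\loc$ and $v\in W^{1,2}_\loc$ respectively. It follows that \eqref{weak} holds with
\begin{equation}\label{gh2}
g=G+\A K+\sum_j\Lie_{\xi_j}H_j,\qquad h_j=H_j+\Lie_{\xi_j}K,
\end{equation}
which is \eqref{gh}. By Proposition \ref{prop-ex}(a), the formula of \cite[Theorem 3.1]{BHLT} is therefore the case of Theorem \ref{main} in which $(p,q)=(\infty,1)$, $K$ is a $C^2$ form and the flow is $C^1$. Here we read the hypotheses of \cite{BHLT} with the time integrability in \eqref{coeff}. Correlated Brownian motions for $K$ and $\phi$ are covered by writing them as integrals against independent ones, because our coefficients may be random. The continuous semimartingale drivers in the pull-back formula of \cite{BT23} reduce to this case by a time change.

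An exceptional set of points $x$ cannot be avoided when $K$ or $Db$ is defined only almost everywhere. If both sides of \eqref{kiw} are continuous in probability in $x$, the formula holds a.s.\ at every $x$.
\end{remark}

\begin{remark}[The exponents]
Let $K$ be a $k$-form with $k\le n-2$, and let $\theta=\mathrm dx^1\wedge\dots\wedge\mathrm dx^{n-k}$ near a point. There the components of $\A\theta$ are sums of entries of $Db$ and of $2\times2$ minors of the $D\xi_j$. They can be paired with every $K\in L^p_\loc$ only if they lie in $L^q_\loc$. Coefficients of the form $x|x|^{-\gamma}$ show that this fails if either exponent in \eqref{coeff} is lowered. In this sense Theorem \ref{main} covers the whole Sobolev range in which \eqref{weak} is meaningful for fields of all types.
\end{remark}

\begin{remark}[The compression bound]
Condition \eqref{compress} cannot be replaced by preservation of null sets. Let $q<\infty$, $M=\R$, $\xi=0$ and $b=|x|^\gamma/(1-\gamma)$, where $1-1/q<\gamma<1$. Then $b\in W^{1,q}_\loc$. Put $z(x)=\operatorname{sign}(x)|x|^{1-\gamma}$. The maps $\phi_t(x)=z^{-1}(z(x)+t)$ solve \eqref{sde}, and they and their inverses are locally absolutely continuous. The function $K_t=\one_{\{x>0\}}$ satisfies \eqref{weak} with $g=h=0$, because $\int_0^\infty(b\theta)'\dd x=0$. But $K_t(\phi_t(x))\ne K_0(x)$ when $-t<z(x)<0$.
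\end{remark}

The Stratonovich version needs no additional spatial regularity.

\begin{theorem}[KIW formula for $L^p$ tensor fields: Stratonovich version]\label{strat}$\,$\\
In the setting of Theorem \ref{main}, suppose that there are finitely many Brownian motions, and that each $h_j$ is itself an $L^p$ field, with material coefficients $(g^{(j)},h^{(j)})$. Put $g^\circ=g-\frac12\sum_jh^{(j)}_j$. Then, for a.e.\ $x$, each $\phi_t^*h_{j,t}(x)$ agrees for a.e.\ $(\omega,t)$ with a continuous semimartingale. With these semimartingales as integrands,
\[
\phi_t^*K_t=K_0+\int_0^t\phi_s^*g^\circ_s\dd s+\sum_j\int_0^t\phi_s^*h_{j,s}\circ\mathrm dB^j_s .
\]
\end{theorem}

\begin{proof}
Theorem \ref{main} applied to $h_j$ provides the semimartingale, and shows that its covariation with $B^j$ is $\int_0^t\phi_s^*h^{(j)}_{j,s}\dd s$. Now convert the It\^o integrals in \eqref{kiw}.
\end{proof}

If all fields are smooth, $\xi$ is independent of time and $\mathrm dK=G\dd t+\sum_jH_j\circ\mathrm dB^j$, then \eqref{gh2} gives $g^\circ=G+\Lie_uK$. This is the Stratonovich formula of \cite{BHLT}.

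\section{Implications for weak solutions in stochastic fluid dynamics}\label{sec-fluids}

We call an $L^p$ field \emph{advected} if it has material coefficients $(0,0)$. This is the weak It\^o form of the equation of stochastic advection by Lie transport \cite{Holm},
\[
\mathrm dK+\Lie_uK\dd t+\sum_j\Lie_{\xi_j}K\circ\mathrm dB^j=0 .
\]
It includes the transport equation, the continuity equation and the induction equation.

In the Lipschitz setting of Proposition \ref{prop-ex}(b) we use the standard moment bounds
\begin{equation}\label{moments}
\begin{gathered}
\E\sup_t\big(|J_t(x)|+|J_t(x)^{-1}|\big)^r\le C_r,\qquad \E|\phi_t(x)-\phi_t(x')|^r\le C_r|x-x'|^r,\\
\E\sup_t(1+|\phi_t(x)|)^{-r}\le C_r(1+|x|)^{-r},
\end{gathered}
\end{equation}
valid for all $r\ge1$. They follow from It\^o's formula and the inequalities of Burkholder--Davis--Gundy and Gronwall.

\begin{theorem}[Advected quantities]\label{salt}
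In the setting of Proposition \ref{prop-ex}(b) or (c), with $q$ conjugate to $p$, every advected $L^p$ field satisfies $\phi_t^*K_t=K_0$ and is determined by $K_0$. In setting (b), uniqueness thus holds among locally integrable fields. In that setting an advected $L^p$ field exists for every deterministic $K_0\in L^p(\R^n)$, $1\le p<\infty$.
\end{theorem}

\begin{proof}
The identity is \eqref{kiw}. For uniqueness, let $K_0=0$, so that $K_t\circ\phi_t=0$ almost everywhere. In setting (c), $\phi_t$ preserves measure, and so $K_t=0$. In setting (b), $\phi_t$ is onto, and it maps null sets to null sets because it is a continuous $W^{1,r}_\loc$ map with $r>n$ \cite{MM}. Again $K_t=0$. By weak continuity this holds for all $t$ at once.

For existence, let $K_t\dd y$ be the image under $\phi_t$ of the measure $\det J_t\,\Pi(J_t)^{-1}K_0\dd x$. It is absolutely continuous by \eqref{compress}, and
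\[
\langle K_t,\theta\rangle=\int K_0\cdot\phi_t^*\theta\dd x
\]
for all bounded $\theta$ with compact support. H\"older's inequality and \eqref{liouville} give
\[
\sup_t\|K_t\|_{L^p}^p\le\int\sup_t\big(|\Pi(J_t)^{-1}|^p\det J_t\big)|K_0|^p\dd x ,
\]
and the right side has finite expectation by \eqref{moments}. For a test field $\theta$, It\^o's formula (Lemma \ref{smooth}) gives $\mathrm d\phi_t^*\theta=\phi_t^*\A\theta\dd t+\sum_j\phi_t^*\Lie_{\xi_j}\theta\dd B^j$. By \eqref{moments}, the expected supremum in time of each integrand decays faster than any power of $|x|$. We may therefore integrate against $K_0$ by Theorem \ref{fubini}. The result is \eqref{weak} with $g=h=0$. Weak continuity follows from this identity for a countable dense set of $\theta$, together with the bound on $\|K_t\|_{L^p}$.
\end{proof}

\paragraph{\bf Kelvin's circulation theorem.}
A locally integrable one-form has no circulation along a given loop, but it has one along almost every translate of that loop.

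\begin{theorem}[Kelvin's theorem for locally integrable one-forms]
In the setting of Proposition \ref{prop-ex}(b), let the one-form $v$ be an $L^1$ field with material coefficients $(F,0)$. Suppose that $F\in L^1([0,T];L^r_\loc)$ a.s.\ for some $r\in(1,\infty)$. Let $c$ be a $C^1$ loop and $t\in[0,T]$. Then a.s., for a.e.\ $z\in\R^n$,
\[
\oint_{\phi_t(c+z)}v_t=\oint_{c+z}v_0+\int_0^t\oint_{\phi_s(c+z)}F_s\dd s .
\]
\end{theorem}

\begin{proof}
Let $\mathsf D$ be a ball, and let $\mathsf D'$ be a random ball containing all the sets $\phi_s(\mathsf D)$. With $r'$ conjugate to $r$, inequality \eqref{liouville} gives
\[
\int_{\mathsf D}|\phi_s^*F_s|\dd x\le\|F_s\|_{L^r(\mathsf D')}\Big(\int_{\mathsf D}\sup_{s'}|J_{s'}|^{r'}(\det J_{s'})^{-r'/r}\dd x\Big)^{1/r'} .
\]
The last factor is a.s.\ finite by \eqref{moments}. So $\int_0^t|\phi_s^*F_s|\dd s$ is locally integrable in $x$, and by \eqref{kiw} so is $\phi_t^*v_t$. By Fubini's theorem, \eqref{kiw} can be integrated along $c+z$ for a.e.\ $z$.

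For $s=t$ and for a.e.\ $s$, the map $\phi_s$ is continuous with weak derivative $J_s$. Mollifying it shows that, for a.e.\ $z$, the loop $\phi_s(c+z)$ is absolutely continuous with velocity $J_s(c+z)\dot c$. Hence the integrals of $\phi_t^*v_t$ and $\phi_s^*F_s$ along $c+z$ are the circulations in the statement.
\end{proof}

\paragraph{\bf Example: Cauchy's vorticity formula.}
On $\T^3$, let the $\xi_j$ be divergence free and independent of time, with $\xi\in W^{1,4}$ and $\sum_j\xi_j\cdot\nabla\xi_j\in W^{1,2}$. The stochastic Euler equations of \cite{Holm,CFH} say that the vorticity two-form of a divergence free velocity $u$ is advected, with $b=u+\frac12\sum_j\xi_j\cdot\nabla\xi_j$. Consider any solution in the sense of \eqref{weak} with $\sup_t\|u_t\|_{W^{1,2}}<\infty$ a.s. Proposition \ref{prop-ex}(c) provides a flow, and Theorem \ref{main} applies with $p=q=2$. For two-forms identified with vectors, $\Pi(A)=(\det A)A^{-1}$. Since $\det J_t=1$, we obtain
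\[
(\curl u_t)(\phi_t(x))=J_t(x)\curl u_0(x)\qquad\text{for a.e. }x .
\]

\section{Proof of the KIW theorem for $L^p$ fields}\label{sec-proofs}

We use two classical results. The first is a special case of \cite[Theorem 3.1]{Krylov}. The second is in \cite[Section 2]{Krylov}.

\begin{theorem}[It\^o--Wentzell formula]\label{iw}
Let $F_t(y)$ be a random field which is continuous in $(t,y)$ together with its first two derivatives in $y$. Suppose that $\mathrm dF=G\dd t+\sum_jH_j\dd B^j$ for each $y$, where $G\in L^1_tC^0$ and $H\in L^2_tC^1$ a.s., locally in $y$. If $\mathrm dX=\beta\dd t+\sum_j\sigma_j\dd B^j$ is an It\^o process, then
\[
\mathrm dF_t(X_t)=\Big(G+\beta\cdot\nabla F+\sum_j\big(\tfrac12\nabla^2F(\sigma_j,\sigma_j)+\sigma_j\cdot\nabla H_j\big)\Big)(X_t)\dd t+\sum_j(H_j+\sigma_j\cdot\nabla F)(X_t)\dd B^j .
\]
\end{theorem}

\begin{theorem}[Stochastic Fubini theorem]\label{fubini}
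Let $G$ and $H$ be random fields with
\[
\int\Big(\int_0^T|G|\dd t+\Big(\int_0^T|H|^2\dd t\Big)^{1/2}\Big)\dd x<\infty\quad\text{a.s.}
\]
Then integration in $x$ commutes with the integrals $\int_0^tG\dd s$ and $\sum_j\int_0^tH_j\dd B^j$.
\end{theorem}

\subsection{The local setting}\label{sec-local}
Fix open sets $O\Subset O'$ that are relatively compact in a chart, and identify them with subsets of $\R^n$. We choose the density $\mathrm dx$ to be Lebesgue measure on $O'$.

Let $\sigma_N$ be the first time at which one of the quantities
\begin{equation}\label{norms}
\|K_t\|_{L^p(O')},\qquad\int_0^t\Big(\|b\|_{W^{1,q}(O')}+\|\xi\|^2_{W^{1,2q}(O')}+\|g\|_{L^1(O')}+\|h\|_{L^m(O')}^2\Big)\dd t'
\end{equation}
exceeds $N$. In statements about the flow alone, take $K=g=h=0$. The first quantity is a countable supremum of continuous adapted processes $\langle K_t,\theta\rangle$. So $\sigma_N$ is a stopping time, and $\|K_{t\wedge\sigma_N}\|_{L^p(O')}\le N$ on the event $\{\|K_0\|_{L^p(O')}\le N\}$. Stop $\phi$ and $K$ at $\sigma_N$, set $K=0$ off that event, and multiply $b,\xi,g,h$ by $\one_{\{t\le\sigma_N\}}$. All hypotheses are preserved, and a.s.\ $\sigma_N=\infty$ for large $N$. We may thus assume in the local arguments that \emph{the quantities \eqref{norms} are bounded by a constant}.

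Let $w_t(x)$ be the right-continuous martingale $\E[w(x)\mid\mathcal F_t]$. Its terminal value is positive, so $\inf_tw_t(x)>0$ a.s. Conditioning \eqref{compress} on $\mathcal F_t$, for a countable dense set of $f\in C_c$, shows that for each $t$, a.s.,
\begin{equation}\label{compress-t}
\int f(\phi_t)\,w_t\dd x\le\int f\dd x\qquad\text{for all Borel }f\ge0 .
\end{equation}

Fix a starting time $s$, and put $\zeta(x)=\inf\{t\ge s:\phi_t(x)\notin O\}$. On the set $\{\zeta>s\}$ and for $s\le t\le\zeta$, write $X_t$ for the coordinates of $\phi_t$. Let $J_{s,t}=J_tJ_s^{-1}$, which is the solution of \eqref{lin} in the chart with $J_{s,s}=I$. For $R>1$ define
\[
\tau(x)=\zeta(x)\wedge\inf\big\{t\ge s:\ w_t(x)<1/R\ \text{ or }\ |J_{s,t}(x)|+|J_{s,t}(x)^{-1}|>R\big\}.
\]
For a.e.\ $(\omega,x)$ and all $t\ge s$, we have $\one_{\{t<\tau\}}\uparrow\one_{\{t<\zeta\}}$ as $R\to\infty$. By \eqref{compress-t}, for each $t\ge s$, a.s.,
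\begin{equation}\label{compress-R}
\int_{\{t<\tau\}}f(X_t)\dd x\le R\int_Of\dd y\qquad\text{for all Borel }f\ge0 .
\end{equation}

\subsection{A change of variables inequality}
For two points $x,x'$, for $\delta>0$ and for $s\le t<\tau(x)\wedge\tau(x')$, put
\[
Z_t=\delta^{-1}\big(X_t(x')-X_t(x)\big),\qquad V_t=J_{s,t}(x)^{-1}Z_t .
\]
Let $\nu_\delta$ be the measure $\delta^{-n}\,\PP\otimes\mathrm dx\otimes\mathrm dx'$. The next lemma places no restriction on $V_s$. It therefore controls pairs that start far apart and become close, as well as pairs that start close.

\begin{lemma}[Pairs of trajectories]\label{pairs}
For every $f\in C_c^\infty(\R^n)$ and $\kappa>0$,
\[
\nu_\delta\Big\{\sup_{s\le t<\tau(x)\wedge\tau(x')}|f(V_t)-f(V_s)|>\kappa\Big\}\to0\qquad\text{as }\delta\to0 .
\]
\end{lemma}

\begin{proof}
For a vector field $v$, let $e_v(y,z)=\delta^{-1}(v(y+\delta z)-v(y))-Dv(y)z$. We evaluate all coefficients at $(y,z)=(X_t(x),Z_t)$. Then
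\[
\mathrm dZ=(Db\,Z+e_b)\dd t+\sum_j(D\xi_jZ+e_{\xi_j})\dd B^j .
\]
By \eqref{lin} and the product rule,
\[
\mathrm dV=J_{s,t}^{-1}\Big(e_b-\sum_jD\xi_j\,e_{\xi_j}\Big)\dd t+\sum_jJ_{s,t}^{-1}e_{\xi_j}\dd B^j .
\]
Hence $\mathrm df(V)=\alpha\dd t+\sum_j\beta_j\dd B^j$ before $\tau(x)\wedge\tau(x')$, where
\[
|\alpha|+|\beta|^2\le C\,\one_{\{|Z|\le C\}}\big(|e_b|+|D\xi||e_\xi|+|e_\xi|^2\big)
\]
and $C$ depends on $f$ and $R$. Set $\alpha=\beta=0$ from that time on.

By \eqref{compress-R}, used in both variables, the image of $\delta^{-n}\one_{\{t<\tau(x)\wedge\tau(x')\}}\dd x\dd x'$ under $(X_t(x),Z_t)$ is at most $R^2\dd y\dd z$. Therefore, for small $\delta$,
\[
\int\!\!\int_s^T\big(|\alpha|+|\beta|^2\big)\dd t\dd\nu_\delta\le CR^2\,\E\int_s^T\!\!\int_{|z|\le C}\int_O\big(|e_b|+|D\xi||e_\xi|+|e_\xi|^2\big)\dd y\dd z\dd t .
\]
We have $e_v(y,z)=\int_0^1(Dv(y+\lambda\delta z)-Dv(y))z\dd\lambda$. So the integral over $O$ tends to zero, by continuity of translations in $L^1$ and $L^2$. It is bounded by $C(\|Db\|_{L^1(O')}+\|D\xi\|^2_{L^2(O')})$, and thus the right side tends to zero. To conclude, apply Markov's inequality to $\int|\alpha|\dd t$. For the stochastic integral, apply Doob's $L^2$ inequality at each pair $(x,x')$ and integrate over the pairs.
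\end{proof}

\begin{lemma}[Change of variables]\label{cov}
Let $a:\Omega\times M\to[0,1]$ be measurable, and suppose that a.s.\ $\int_{\{s<\zeta\}}f(X_s)\,a\dd x\le\int_Of\dd y$ for all Borel $f\ge0$. Then a.s., for all $t\ge s$ and all Borel $f\ge0$,
\begin{equation}\label{cov-eq}
\int_{\{t<\zeta\}}f(X_t)\,a\det J_{s,t}\dd x\le\int_Of\dd y .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and $R$. By \eqref{compress-R}, the image of $a\one_{\{t<\tau\}}\dd x$ under $X_t$ has a density $\rho\le R$. Let $\mathsf B$ be the unit ball and $\kappa>0$. Choose $f_0\in C_c^\infty((1+\kappa)\mathsf B)$ equal to $1$ on $\mathsf B$. If $|V_t|<1$, then either $|V_s|<1+\kappa$ or $f_0(V_t)-f_0(V_s)=1$. So for $x$ with $t<\tau(x)$,
\begin{align*}
\delta^{-n}\int_{X_t(x)+\delta J_{s,t}(x)\mathsf B}\rho\dd y
&=\delta^{-n}\int\one_{\{t<\tau(x'),\,|V_t|<1\}}\,a(x')\dd x'\\
&\le\delta^{-n}\int\one_{\{t<\tau(x'),\,|V_s|<1+\kappa\}}\,a(x')\dd x'+r_\delta(x)\le(1+\kappa)^n|\mathsf B|+r_\delta(x).
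\end{align*}
The last inequality is the hypothesis on $a$. The remainder satisfies $\E\int r_\delta\dd x\to0$ by Lemma \ref{pairs}.

Let $\delta\to0$ along a sequence for which $r_\delta\to0$ almost everywhere. By \eqref{compress-R}, $X_t(x)$ is a Lebesgue point of $\rho$ for a.e.\ $x$ with $t<\tau(x)$. At such points the left side tends to $\rho(X_t)\det J_{s,t}\,|\mathsf B|$. Letting $\kappa\to0$, we find
\[
\rho(X_t)\det J_{s,t}\le1\qquad\text{a.e. on }\{t<\tau\}.
\]
Also $\rho(X_t)>0$ almost everywhere for the measure $a\one_{\{t<\tau\}}\dd x$. Hence
\[
\int_{\{t<\tau\}}f(X_t)\,a\det J_{s,t}\dd x\le\int_{\{t<\tau\}}\frac{f(X_t)}{\rho(X_t)}\,a\dd x=\int_{\{\rho>0\}}f\dd y\le\int_Of\dd y .
\]
Let $R\to\infty$. We obtain \eqref{cov-eq} a.s.\ for all rational $t$ and for $t=T$. For continuous $f$, Fatou's lemma along rational times decreasing to $t$ extends it to all $t$. It is then an inequality between measures, so it holds for Borel $f$.
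\end{proof}

\subsection{Smooth fields and commutators}
The following lemma is the smooth KIW formula of \cite{BHLT,BT23}, written along a single trajectory and with It\^o coefficients.

\begin{lemma}\label{smooth}
Let $F,G,H$ be $\R^d$-valued and as in Theorem \ref{iw} on a neighbourhood of $\overline O$. For a.e.\ $x$, on $[s,\zeta]$,
\[
\mathrm d\big(\Pi(J_{s,t})F_t(X_t)\big)=\Pi(J_{s,t})\Big(G+\A F+\sum_j\Lie_{\xi_j}H_j\Big)(X_t)\dd t+\sum_j\Pi(J_{s,t})\big(H_j+\Lie_{\xi_j}F\big)(X_t)\dd B^j .
\]
\end{lemma}

\begin{proof}
Since $\Pi(J+\lambda ZJ)=\Pi(J)\Pi(I+\lambda Z)$, It\^o's formula and \eqref{lin} give
\[
\mathrm d\Pi(J_{s,t})=\Pi(J_{s,t})\Big[\Big(\Pi_1(Db)+\frac12\sum_j\Pi_2(D\xi_j)\Big)\dd t+\sum_j\Pi_1(D\xi_j)\dd B^j\Big].
\]
Combine this with Theorem \ref{iw} by the product rule. The covariation term is
\[
\Pi(J_{s,t})\sum_j\Pi_1(D\xi_j)(H_j+\xi_j\cdot\nabla F)\dd t .
\]
Collecting terms according to \eqref{LQ} gives the claim.
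\end{proof}

Let $\eta\ge0$ be smooth, with integral one and support in the unit ball, and put $\eta_\eps=\eps^{-n}\eta(\cdot/\eps)$. We take $2\eps<\operatorname{dist}(O,\partial O')$. For $e\in\R^d$ let $\theta_{x,e}(y)=\eta_\eps(x-y)e$. For a field $f$, define smooth fields near $\overline O$ by
\[
e\cdot S f(x)=\langle f,\theta_{x,e}\rangle,\qquad e\cdot S'_vf(x)=\langle f,\Lie_v\theta_{x,e}\rangle,\qquad e\cdot S''_vf(x)=\langle f,\Q_v\theta_{x,e}\rangle .
\]
Thus $Sf=\eta_\eps*f$. The commutators are
\[
C^1_\eps(v,f)=\Lie_vSf+S'_vf,\qquad C^2_\eps(v,f)=\Q_vSf+2\Lie_vS'_vf+S''_vf .
\]

\begin{lemma}[Commutators; compare \cite{DL,PS}]\label{comm}
Let $i\in\{1,2\}$, $v\in W^{1,r_1}(O')$ and $f\in L^{r_2}(O')$, where $1/r=i/r_1+1/r_2$ and $1\le r<\infty$. Then
\[
\|C^i_\eps(v,f)\|_{L^r(O)}\le C\|Dv\|^i_{L^{r_1}(O')}\|f\|_{L^{r_2}(O')},\qquad\lim_{\eps\to0}\|C^i_\eps(v,f)\|_{L^r(O)}=0 .
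\]
The same holds, with $\ell^2$-valued norms, for $(C^1_\eps(v_j,f))_j$, for $\sum_jC^1_\eps(v_j,f_j)$ and for $\sum_jC^2_\eps(v_j,f)$.
\end{lemma}

\begin{proof}
For fixed $x,y$ and small $\lambda,\mu$, consider the matrix
\[
k(\lambda,\mu)=\eta_\eps\big(x+\lambda v(x)-y-\mu v(y)\big)\,\Pi(I+\lambda Dv(x))\,\Pi'(I+\mu Dv(y))^\top .
\]
At $(0,0)$, the matrices $k$, $\partial_\mu k$ and $\partial_\mu^2k$ are the kernels of $S$, $S'_v$ and $S''_v$. Applying $\partial_\lambda$ or $\partial_\lambda^2$ there amounts to applying $\Lie_v$ or $\Q_v$ in the variable $x$. So the kernel of $C^i_\eps(v,\cdot)$ is the $i$-th derivative of $k(\lambda,\lambda)$ at $0$. Substituting $y=x-\eps z$, we get
\[
C^i_\eps(v,f)(x)=\int_{|z|\le1}\Gamma_i\Big(z;\frac{v(x)-v(x-\eps z)}\eps,Dv(x),Dv(x-\eps z)\Big)f(x-\eps z)\dd z,
\]
where
\[
\Gamma_i(z;z',A,A')=\partial_\lambda^i\Big[\eta(z+\lambda z')\,\Pi(I+\lambda A)\,\Pi(I+\lambda A')^{-1}\det(I+\lambda A')\Big]_{\lambda=0}.
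\]
This is a homogeneous polynomial of degree $i$ in $(z',A,A')$, with coefficients bounded in $z$.

For fixed $z$, the three arguments are bounded in $L^{r_1}(O)$ by $\|Dv\|_{L^{r_1}(O')}$. H\"older's inequality gives the stated bound. The arguments converge to $(Dv\,z,Dv,Dv)$, in $L^{r_1}$ if $r_1<\infty$, and boundedly in measure if $r_1=\infty$. The same holds for $f(\cdot-\eps z)\to f$, with $r_2$ in place of $r_1$. At least one of $r_1,r_2$ is finite, so the integrand converges in $L^r(O)$. By dominated convergence in $z$, the limit of $C_\eps^i(v,f)$ is
\[
\partial^i_\lambda\Big[\int\eta\big((I+\lambda Dv(x))z\big)\det(I+\lambda Dv(x))\dd z\Big]_{\lambda=0}\,f(x).
\]
The integral equals $1$ for all small $\lambda$, so the limit is zero. For sequences, the three expressions are given by bounded linear, bilinear and quadratic maps on $\ell^2$, and the same proof applies.
\end{proof}

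\subsection{Proof of Theorem \ref{main}}
We work in the setting of Section \ref{sec-local} until the last step.\smallskip

{\bf Step 1: Mollification.} Put $K^\eps=SK$. It is continuous in $(t,x)$ near $\overline O$, together with all its spatial derivatives. Taking $\theta=\theta_{x,e}$ in \eqref{weak} gives $\mathrm dK^\eps=G^\eps\dd t+\sum_jH^\eps_j\dd B^j$, where
\[
G^\eps=Sg+S'_bK+\frac12\sum_jS''_{\xi_j}K+\sum_jS'_{\xi_j}h_j,\qquad H_j^\eps=Sh_j+S'_{\xi_j}K .
\]
These fields satisfy the hypotheses of Lemma \ref{smooth}, because the quantities \eqref{norms} are bounded. Hence, for a.e.\ $x$ and on $[s,\zeta]$,
\begin{equation}\label{approx}
\Pi(J_{s,t})K_t^\eps(X_t)=K^\eps_s(X_s)+\int_s^t\Pi(J_{s,r})g_r^\eps(X_r)\dd r+\sum_j\int_s^t\Pi(J_{s,r})h^\eps_{j,r}(X_r)\dd B^j_r ,
\end{equation}
with
\[
g^\eps=Sg+C^1_\eps(b,K)+\sum_jC^1_\eps(\xi_j,h_j)+\frac12\sum_jC^2_\eps(\xi_j,K),\qquad h_j^\eps=Sh_j+C^1_\eps(\xi_j,K).
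\]
Lemma \ref{comm} applies to these four commutators with $(r_1,r_2,r)$ equal to $(q,p,1)$, $(2q,m,1)$, $(2q,p,1)$ and $(2q,p,m)$ respectively. So, for a.e.\ $(\omega,t)$, we have $g^\eps\to g$ in $L^1(O)$ and $h^\eps\to h$ in $L^m(O)$.

Put $\Lambda_1=1+|\xi|+|D\xi|$ and $\Lambda_0=|b|+|Db|+\Lambda_1^2$. They belong to $L^2_tL^{2q}(O)$ and $L^1_tL^q(O)$ respectively. For every $t$ we have $K_t^\eps\to K_t$ in $L^p(O)$ if $p<\infty$, and boundedly almost everywhere if $p=\infty$. H\"older's inequality, the bounds in Lemma \ref{comm} and dominated convergence now give
\begin{equation}\label{euler-conv}
\E\int_0^T\!\!\int_O\big(|g^\eps-g|+\Lambda_1|h^\eps-h|+\Lambda_0|K^\eps-K|\big)\dd y\dd t\to0,\qquad \E\|K_t^\eps-K_t\|_{L^1(O)}\to0,
\end{equation}
the second limit holding for every $t$.\smallskip

{\bf Step 2: The stochastic integrals.} Take $a=w_s$. By \eqref{compress-t}, Lemma \ref{cov} applies to this weight, which is positive and $\mathcal F_s$-measurable. Let $\chi\in C_c^\infty(O\times GL^+(n))$. Put $\chi_t=\chi(X_t,J_{s,t})$ for $s\le t<\zeta$, and $\chi_t=0$ for $t\ge\zeta$. Since $\chi$ vanishes near $\partial O$, this is an It\^o process. We write $\mathrm d\chi_t=\chi^0_t\dd t+\sum_{j\ge1}\chi^j_t\dd B^j$. Let $\Sigma$ be the set of $(\omega,t,x)$ with $s\le t<\zeta$ and $(X_t,J_{s,t})\in\supp\chi$. By \eqref{sde} and \eqref{lin},
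\[
|\chi_t|\le C\one_\Sigma,\qquad|\chi_t^0|\le C\one_\Sigma\,\Lambda_0(X_t),\qquad\Big(\sum_{j\ge1}|\chi^j_t|^2\Big)^{1/2}\le C\one_\Sigma\,\Lambda_1(X_t).
\]
On $\Sigma$ we have $|\Pi(J_{s,t})|\le C\det J_{s,t}$. So \eqref{cov-eq} gives, a.s.\ for all $t\ge s$ and all Borel $f\ge0$,
\begin{equation}\label{transfer}
\int\one_\Sigma\,a\,|\Pi(J_{s,t})|\,f(X_t)\dd x\le C\int_Of\dd y .
\end{equation}

Define $Y^\eps_t=a\chi_t\Pi(J_{s,t})K^\eps_t(X_t)$ on $[s,T]$, with $Y^\eps_t=0$ for $t\ge\zeta$. By \eqref{approx} and the product rule,
\[
Y_t^\eps=Y^\eps_s+\int_s^t\alpha^\eps\dd r+N_t^\eps,\qquad N^\eps_t=\sum_j\int_s^t\beta^\eps_j\dd B^j,
\]
where
\[
\alpha^\eps=a\,\Pi(J_{s,t})\Big(\chi_tg^\eps+\sum_{j\ge1}\chi^j_th_j^\eps+\chi_t^0K^\eps\Big)(X_t),\qquad\beta_j^\eps=a\,\Pi(J_{s,t})\big(\chi_th^\eps_j+\chi^j_tK^\eps\big)(X_t).
\]
By \eqref{euler-conv} and \eqref{transfer}, the family $\alpha^\eps$ is Cauchy in $L^1(\Omega\times[s,T]\times M)$ as $\eps\to0$. For the same reason $Y_s^\eps$ and $Y^\eps_T$ are Cauchy in $L^1(\Omega\times M)$. Hence $N_T^\eps$ is Cauchy in $L^1(\Omega\times M)$.

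For fixed $\eps$, the process $Y^\eps$ is bounded by a constant $C_\eps$. Thus $\sup_t|N^\eps_t|\le2C_\eps+\int_s^T|\alpha^\eps|\dd t$, which has finite expectation for a.e.\ $x$. So $N^\eps(x)$ is a true martingale for a.e.\ $x$. Doob's weak $L^1$ inequality, integrated in $x$, gives for every $\kappa>0$
\[
(\PP\otimes\mathrm dx)\Big\{\sup_t|N_t^\eps-N_t^{\eps'}|>\kappa\Big\}\le\frac1\kappa\,\E\int|N^\eps_T-N_T^{\eps'}|\dd x\to0\qquad\text{as }\eps,\eps'\to0 .
\]
Every continuous local martingale $N$ starting from zero satisfies
\[
\PP\{[N]_T>\kappa'\}\le\kappa^2/\kappa'+\PP\{\textstyle\sup_t|N_t|>\kappa\}.
\]
It follows that $\int_s^T|\beta^\eps-\beta^{\eps'}|^2\dd t\to0$ in measure on $\Omega\times M$.

Let $\zeta_\chi\le\zeta$ be the first time $t\ge s$ at which $(X_t,J_{s,t})$ lies outside the interior of $\{\chi=1\}$, with $\zeta_\chi=s$ if $\zeta=s$. Before $\zeta_\chi$ we have $\beta^\eps=a\,\Pi(J_{s,t})h^\eps(X_t)$. Since $a>0$, the functions $\one_{\{t<\zeta_\chi\}}\Pi(J_{s,t})h^\eps(X_t)$ are Cauchy in measure as maps from $\Omega\times M$ to $L^2([s,T];\ell^2)$, and so they converge. After multiplication by $a$ they also converge in $L^1(\Omega\times[s,T]\times M)$, by \eqref{euler-conv} and \eqref{transfer}. This identifies the limit as $\one_{\{t<\zeta_\chi\}}\Pi(J_{s,t})h(X_t)$. In particular, that function is square integrable in time for a.e.\ $(\omega,x)$, and
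\begin{equation}\label{h-conv}
\int_s^{T\wedge\zeta_\chi}\big|\Pi(J_{s,t})(h^\eps-h)(X_t)\big|^2\dd t\to0\qquad\text{in measure.}
\end{equation}

{\bf Step 3: The limit $\eps\to0$.} By \eqref{euler-conv} and \eqref{transfer}, the function $\Pi(J_{s,t})g(X_t)$ is integrable on $[s,T\wedge\zeta_\chi]$ for a.e.\ $(\omega,x)$, and
\[
\int_s^{T\wedge\zeta_\chi}\big|\Pi(J_{s,t})(g^\eps-g)(X_t)\big|\dd t\to0\qquad\text{in measure.}
\]
Together with \eqref{h-conv}, this shows that both integrals in \eqref{approx} converge in measure, uniformly on $[s,T\wedge\zeta_\chi]$. We pass to a sequence $\eps\to0$ along which they converge uniformly for a.e.\ $(\omega,x)$.

Almost surely, for every $t$, we have $K_t^\eps\to K_t$ almost everywhere in $O$. By \eqref{compress}, it follows that $K_t^\eps(X_t)\to K_t(X_t)$ for a.e.\ $x$ with $t<\zeta(x)$. So a.s., for every $t\ge s$ and a.e.\ $x$ with $t<\zeta_\chi(x)$, identity \eqref{approx} holds with $(K,g,h)$ in place of $(K^\eps,g^\eps,h^\eps)$.

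Now take a sequence of cut-offs for which the interiors of $\{\chi=1\}$ increase to $O\times GL^+(n)$. Every $t<\zeta$ then satisfies $t<\zeta_\chi$ eventually. Multiply the identity by the $\mathcal F_s$-measurable map $\Pi(J_s)$, and use $\Pi(J_t)=\Pi(J_s)\Pi(J_{s,t})$. We conclude that a.s., for every $t\ge s$ and a.e.\ $x$ with $t<\zeta(x)$, the function $|\phi_r^*g_r|+|\phi_r^*h_r|^2$ is integrable on $[s,t]$ and
\begin{equation}\label{local}
\phi_t^*K_t-\phi_s^*K_s=\int_s^t\phi_r^*g_r\dd r+\sum_j\int_s^t\phi_r^*h_{j,r}\dd B^j_r .
\end{equation}
Letting $N\to\infty$ removes the stopping at $\sigma_N$.\smallskip

{\bf Step 4: Patching.} Cover $M$ by countably many sets $O$ as above. Apply \eqref{local} to each of them and to each rational $s$. By continuity of a trajectory, any interval $[0,t]$ has a finite partition $0=s_0<\dots<s_l=t$, with $s_0,\dots,s_{l-1}$ rational, such that the trajectory stays in one set $O$ on each $[s_i,s_{i+1}]$. Taking $t=T$ gives \eqref{finite}. The stochastic integral in \eqref{kiw} is therefore defined, and the integrals in \eqref{local} are its increments. Summing \eqref{local} over the partition gives \eqref{kiw}. \qed

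\subsection{Proofs of the results on flows}\label{sec-flowproofs}

\begin{proof}[Proof of Proposition \ref{prop-diff}]
Take $s=0$ and let $O$ be a large ball. Lemma \ref{cov} with $a=1$ gives \eqref{liouville} as $O\uparrow\R^n$.

In Lemma \ref{pairs} put $x'=x+\delta z$. Then $V_0=z$ and $\nu_\delta=\PP\otimes\mathrm dx\otimes\mathrm dz$. Let $|x|,|z|\le r$, and apply the lemma to the components of a map $f\in C_c^\infty(\R^n;\R^n)$ which is the identity on the closed ball of radius $r+1$. If $|f(V_t)-z|\le\kappa<1$ for all $t<\tau(x)\wedge\tau(x')$, then by continuity $V$ cannot leave that ball. In this case $|Z_t-J_tz|\le R\kappa$ for these $t$. Finally, the measure of $\{\tau(x)\wedge\tau(x+\delta z)\le T,\ |x|,|z|\le r\}$ is small, uniformly in $\delta\le1$, when $O$ and $R$ are large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-ex}]
We use the following facts from \cite[Theorems 4.5.1 and 4.6.5]{Kunita}. Globally Lipschitz coefficients generate a flow of homeomorphisms of $\R^n$, continuous in $(t,x)$. If the coefficients are also smooth with bounded derivatives, the flow consists of diffeomorphisms, and its derivatives are continuous in $(t,x)$. The coefficients may be random, and their bounds need only be integrable in time for $b$ and square integrable for $\xi$.\smallskip

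(a) Let $w(x)$ be the smaller of $1$ and the infimum over $t$ of the Jacobian of $\phi_t$ at $x$. It is positive by continuity, and \eqref{compress} follows from the change of variables formula. By the chain rule, the integrands in \eqref{sde-f} belong to $L^1_tW^{1,1}_\loc$ and $L^2_tW^{1,2}_\loc$ as functions of $(s,x)$. Integrate \eqref{sde-f} against derivatives of test functions, and use Theorem \ref{fubini} before and after integrating by parts. This shows that \eqref{sde-f} may be differentiated under the integrals, for a.e.\ $x$. Taking $f$ equal to a coordinate function on $O$, we see that $D\phi_t(x)$ solves \eqref{lin}. Hence it equals $J_t(x)$.\smallskip

(b) Mollify $b$ and $\xi$ in space, and let $\phi^l$ be the resulting flows of diffeomorphisms. The coefficients converge uniformly and have bounded Lipschitz constants. So $\sup_x\E\sup_t|\phi^l_t(x)-\phi_t(x)|^2\to0$. Put $w^l=1\wedge\inf_t\det D\phi^l_t$. By \eqref{logdet}, $\E[-\log w^l(x)]\le C$ uniformly in $l$ and $x$.

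Let $w$ be a weak-$*$ limit of a subsequence of $(w^l)$ in $L^\infty(\Omega\times\R^n)$. By convexity, $\E\int_{\mathsf D}(-\log w)\dd x\le C|\mathsf D|$ for every ball $\mathsf D$, so $w>0$ almost everywhere. For an event $\Omega'$ and $0\le f\in C_c(\R^n)$ we have
\[
\E\Big[\one_{\Omega'}\int_{\mathsf D}f(\phi^l_t)\,w^l\dd x\Big]\le\PP(\Omega')\int f\dd x .
\]
Since $f(\phi_t^l)\to f(\phi_t)$ in $L^1(\Omega\times\mathsf D)$, this inequality passes to the limit. It gives \eqref{compress} a.s.\ for each $t$, and then for all $t$ by Fatou's lemma.

The second bound in \eqref{moments} shows that the difference quotients of $\phi_t$ are bounded in $L^r(\Omega\times\mathsf D)$. So $\phi_t\in W^{1,r}_\loc$ a.s. Proposition \ref{prop-diff} identifies its derivative with $J_t$.\smallskip

(c) Let $u^l$ and $\xi^l$ be spatial mollifications of $u$ and $\xi$, and put $b^l=u^l+\frac12\sum_j\xi_j^l\cdot\nabla\xi_j^l$. A divergence free $v\in W^{1,2}$ satisfies $\dv(v\cdot\nabla v)=\tr((Dv)^2)$. So by \eqref{logdet} the flows $\phi^l$ of $(b^l,\xi^l)$ preserve volume. We lift them to $\R^n$ and show that they converge in measure, uniformly in time. By stopping, we may assume that $\int_0^T(\|b\|_{W^{1,1}}+\|\xi\|_{W^{1,2}}^2)\dd t$ is bounded by a constant. Then $b^l\to b$ in $L^1$ and $\xi^l\to\xi$ in $L^2$ on $\Omega\times[0,T]\times\T^n$.

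For a Sobolev function $v$ and Lebesgue points $y,y'$, the standard potential estimate is
\[
|v(y)-v(y')|\le C\int_{|z|\le2|y-y'|}\frac{|Dv(y-z)|+|Dv(y'-z)|}{|z|^{n-1}}\dd z .
\]
Let $0<\delta<1/2$ and $k_\delta(z)=\one_{\{|z|\le2\}}|z|^{1-n}(\delta+|z|)^{-1}$, so that $\|k_\delta\|_{L^1}\le C\log(1/\delta)$. Treating the cases $|y-y'|\le1$ and $|y-y'|>1$ separately, we obtain
\begin{equation}\label{quot}
\frac{|v(y)-v(y')|}{\delta+|y-y'|}\le C\big(\Theta(y)+\Theta(y')\big).
\end{equation}
Here one may take either $\Theta=|v|+k_\delta*|Dv|$ or $\Theta=|v|+\mathcal M|Dv|$, where $\mathcal M$ is the maximal function.

Put $\Delta=\phi^l-\phi^{l'}$. It\^o's formula and the Burkholder--Davis--Gundy inequality give
\[
\E\int_{\T^n}\sup_t\log\Big(1+\frac{|\Delta_t|^2}{\delta^2}\Big)\dd x\le C+C\,\E\int_0^T\!\!\int_{\T^n}\Big(\frac{|b^l(\phi^l)-b^{l'}(\phi^{l'})|}{\delta+|\Delta|}+\frac{|\xi^l(\phi^l)-\xi^{l'}(\phi^{l'})|^2}{(\delta+|\Delta|)^2}\Big)\dd x\dd t .
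\]
The flows preserve volume. So, for fixed $\delta$, we may replace $b^l,b^{l'}$ by $b$ and $\xi^l,\xi^{l'}$ by $\xi$, at the cost of a constant factor and an error that vanishes as $l,l'\to\infty$. The term with $\xi$ is then bounded independently of $\delta$, by \eqref{quot} and the $L^2$ maximal inequality.

Given $\kappa>0$, split $b$ into a spatial mollification and a remainder whose norm in $L^1(\Omega\times[0,T];W^{1,1})$ is less than $\kappa$. The first part is Lipschitz and contributes at most $C_\kappa$. By \eqref{quot} the second contributes at most $C\kappa\log(1/\delta)$. Thus, for every $\kappa'>0$,
\[
\limsup_{l,l'\to\infty}\,(\PP\otimes\mathrm dx)\Big\{\sup_t|\Delta_t|>\kappa'\Big\}\le\frac{C_\kappa+C\kappa\log(1/\delta)}{\log(1+(\kappa'/\delta)^2)} .
\]
Let $\delta\to0$ and then $\kappa\to0$. This proves that $\phi^l$ converges to some $\phi$ in measure, uniformly in time.

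Almost surely, all the maps $\phi_t$ preserve Lebesgue measure, so \eqref{compress} holds with $w=1$. Comparing $b$ and $\xi$ with a fixed mollification shows that $b^l(\phi^l)\to b(\phi)$ in $L^1$ and $\xi^l(\phi^l)\to\xi(\phi)$ in $L^2$. Hence $\phi$ solves \eqref{sde} for a.e.\ $x$. Finally, \eqref{logdet} gives $\det J_t=1$.
\end{proof}

\section{Conclusions and open questions}\label{sec-concl}

The results of this paper are as follows.
\begin{itemize}
\item The KIW formula holds for tensor fields on a manifold that are only locally in $L^p$, for every $p\in[1,\infty]$. The It\^o coefficients need one Sobolev derivative, with the exponents that H\"older's inequality requires in the weak formulation.
\item The diffeomorphism property of the flow can be replaced by the compression bound \eqref{compress}. It cannot be replaced by preservation of null sets.
\item Advection, Kelvin's theorem and Cauchy's formula keep their Lagrangian form for weak solutions.
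\end{itemize}

Three questions are left open.
\begin{enumerate}[$\lozenge$]
\item {\bf Forms of top degree.} For $k=n$, equation \eqref{weak} contains no derivative of $b$ or $\xi$, so it is meaningful outside the range \eqref{coeff}. We do not know the exact range of exponents for which \eqref{kiw} holds in that case.
\item {\bf Singular fields.} Vortex filaments and sheets are forms with measure coefficients. They may charge the null set on which $J$ is undefined. Treating them would require a stochastic counterpart of \cite{BDR}.
\item {\bf Other driving signals.} Step 2 of the proof uses the martingale property. A version for rough paths with the same exponents would need a different argument.
\end{enumerate}

\end{document}
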